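\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\re}{Re}

\title[A short proof of dispersion for BV coefficients]{A short proof of dispersion for 1-D wave and Schr\"odinger equations with BV coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beli, Ignat and Zuazua proved dispersive estimates for the wave and Schr\"odinger equations associated with $\partial_x(a\partial_x)$ when $\var(\log a)<2\pi$, and showed that this threshold is sharp for the wave equation. We give short, self-contained proofs of these results. The estimates come from a pair of scalar differential inequalities, and the sharpness from a single test function. The constants are explicit, and the one for the wave equation is optimal up to a factor $2$.
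\end{abstract}

\maketitle

\section{Introduction}

This note concerns the wave equation
\begin{equation}\label{wave}
\left\{
\begin{array}{ll}
v_{tt}-(a(x)v_x)_x=0,& (t,x)\in \rr^2,\\[4pt]
v(0,x)=v_0(x),\quad v_t(0,x)=0, & x\in \rr,
\end{array}
\right.
\end{equation}
and the Schr\"odinger equation
\begin{equation}\label{sch}
\left\{
\begin{array}{ll}
iu_t+(a(x)u_x)_x=0,& (t,x)\in \rr^2,\\[4pt]
u(0,x)=u_0(x), & x\in \rr.
\end{array}
\right.
\end{equation}
The coefficient $a$ has bounded variation and satisfies
\begin{equation}\label{cond}
0<m\leq a(x)\leq M,\qquad x\in\rr.
\end{equation}
Throughout, we write
$$\theta=\tfrac14\var(\log a).$$

We give new proofs of the three theorems of Beli, Ignat and Zuazua \cite[Theorems 1.1--1.3]{BIZ}. The first two are stated here with the constants that our argument produces.

\begin{theorem}\label{th.wave}
If $a$ satisfies \eqref{cond} and $\var(\log a)<2\pi$, then the solution of \eqref{wave} obeys
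\begin{equation}\label{est.wave}
\sup_{x\in\rr}\int_\rr|v(t,x)|\,dt\leq\frac{2}{\sqrt m\,\cos\theta}\,\|v_0\|_{L^1(\rr)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th.sch}
Under the same hypotheses, the solution of \eqref{sch} obeys
\begin{equation}\label{est.sch}
\|u(t)\|_{L^\infty(\rr)}\leq\frac{1}{\sqrt{\pi m|t|}\,\cos\theta}\,\|u_0\|_{L^1(\rr)},\qquad t\neq0.
\end{equation}
\end{theorem}

The third theorem says that no uniform bound of the form \eqref{est.wave} holds at or above the threshold.

\begin{theorem}\label{th.sharp}
Let $0<m<M$, $\alpha\geq2\pi$ and $N>0$. There are a step function $a$, with $m\leq a\leq M$ and $\var(\log a)=\alpha$, and a nonzero $v_0\in C_c^\infty(\rr)$ for which the solution of \eqref{wave} satisfies
$$\sup_{x\in\rr}\int_\rr|v(t,x)|\,dt\geq N\|v_0\|_{L^1(\rr)}.$$
\end{theorem}

We do not address the question, raised in \cite{BIZ}, of whether the threshold is also sharp for \eqref{sch}. Strichartz estimates for that equation need no smallness assumption \cite{BP}.

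The only earlier proof that we know of is the original one, which builds on Banica's study of step coefficients \cite{Ba}. It computes the resolvent of a laminar medium by determinants, in four cases, and reduces the problem to the almost periodic norm of a reflection coefficient. The supremum of that norm is then found through power series in many variables, refinements of partitions, an infinite system of differential equations and a first order PDE for a generating function.

Our argument uses neither the resolvent nor this extremal problem. For Theorem \ref{th.wave} we split $v$ into a right-going and a left-going wave. Their $L^1$ norms in time, viewed as functions of $x$, are subsolutions of a system that rotates the plane through the total angle $\theta$. The estimate holds as long as this angle is less than a right angle. For Theorem \ref{th.sharp} we note that the transmission operator of a laminar medium is the inverse of an explicit finite sum of shifts. One bounded test function, on which that sum almost vanishes, shows that the inverse is large. Theorem \ref{th.sch} follows from Theorem \ref{th.wave} by a Gaussian integral.

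Several of the ideas have a history. Treating $x$ as the evolution variable is the principle of sidewise energy estimates, see for instance \cite{SZ}. Demanet and Peyr\'e \cite{DP} used travelling wave components to prove an $L^1$ estimate in space for coefficients of small variation. The ratio of our trigonometric weights solves a Riccati equation of the kind used to construct Lyapunov functions for $2\times2$ hyperbolic systems, see \cite{BC} and \cite[Section 6]{BCH}. The same threshold occurs in Atkinson's work on the convergence of the Bremmer series at a fixed frequency \cite{At}, and the secant and tangent arise in \cite{GKL} from summing over multiply reflected rays. The passage from the wave equation to the Schr\"odinger equation is the classical transmutation formula, see \cite{Ka}. In the counterexample, the use of many small jumps with rationally independent travel times is taken from \cite{BIZ}. Our test function is modelled on the generalized characters that explain the Wiener--Pitt phenomenon \cite{WP,GM}. None of these works is used as an input to the proofs.

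Section \ref{prelim} introduces the travelling waves and states two lemmas. The theorems are deduced from them in Section \ref{main}, and the lemmas are proved in Section \ref{lemmas}.

\section{Travelling waves in smooth and laminar media}\label{prelim}

Let $A=-\partial_x a\partial_x$ be the nonnegative self-adjoint operator on $L^2(\rr)$ with form domain $H^1(\rr)$, so that $v(t)=\cos(t\sqrt A)v_0$ and $u(t)=e^{-itA}u_0$. For $v_0\in H^1(\rr)$, the function $v$ is the unique weak solution of \eqref{wave} of finite energy. It is continuous on $\rr^2$ and even in $t$. It suffices to prove \eqref{est.wave} and \eqref{est.sch} for data in $C_c^\infty(\rr)$. The solution maps then extend to $L^1(\rr)$ by density, with the same bounds.

\subsection{Smooth media}
Suppose that $a$ is smooth and $v_0\in C_c^\infty(\rr)$. Then $v$ is smooth, and it has compact support in $x$ for $t$ in a bounded interval. The same is true of $w(t,x)=\int_0^t av_x\,dt'$, and we have $v_t=w_x$ and $w_t=av_x$. Put
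$$p=\tfrac12\big(a^{1/4}v-a^{-1/4}w\big),\qquad q=\tfrac12\big(a^{1/4}v+a^{-1/4}w\big),\qquad \kappa=\frac{a'}{4a}.$$
Thus $v=a^{-1/4}(p+q)$ and $\|\kappa\|_{L^1}=\theta$. Differentiation gives
\begin{equation}\label{system}
a^{-1/2}p_t+p_x=\kappa q,\qquad a^{-1/2}q_t-q_x=-\kappa p,\qquad p|_{t=0}=q|_{t=0}=\tfrac12a^{1/4}v_0.
\end{equation}
We will control this system with the following lemma.

\begin{lemma}\label{rotation}
Let $\kappa,F\in L^1(\rr)$, with $F\geq0$ and $\|\kappa\|_{L^1}=\theta<\pi/2$. Let $P,Q$ be real, compactly supported Lipschitz functions such that
\begin{equation}\label{ineq}
P'\leq|\kappa|Q+F,\qquad -Q'\leq|\kappa|P+F\qquad\text{a.e.}
\end{equation}
Then $P+Q\leq 2\|F\|_{L^1}/\cos\theta$ on $\rr$.
\end{lemma}

\subsection{Laminar media}\label{laminar}
Fix $\theta>0$ and an even integer $n\geq 2$, and set
$$\sigma=\theta/n,\qquad d=\tanh\sigma.$$
Choose $0<y_1<\dots<y_n$ linearly independent over $\mathbb Q$, and let $y_0=-\infty$ and $y_{n+1}=\infty$. We describe the medium in the travel time variable $y$. On the layer $y_k<y<y_{k+1}$ we put
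\begin{equation}\label{medium}
a=a_k=\begin{cases} m,& k\text{ even},\\ me^{4\sigma},& k\text{ odd},\end{cases}
\end{equation}
and we define the space variable by $x=\int_0^y\sqrt a\,dy'$. Then $a$ is a step function of $x$, with $\var(\log a)=4\theta$.

Given smooth functions $p_k,q_k$, the formula
\begin{equation}\label{ansatz}
V(t,x)=a_k^{-1/4}\big(p_k(t-y)+q_k(t+y)\big),\qquad y_k<y<y_{k+1},
\end{equation}
solves the wave equation in each layer. It is a weak solution on $\rr^2$ if $V$ and $aV_x$ are continuous across the interfaces. We have $aV_x=-a_k^{1/4}\partial_t\big(p_k(t-y)-q_k(t+y)\big)$ and $(a_{k-1}/a_k)^{1/4}=e^{(-1)^k\sigma}$. Hence it is enough to require, for both signs and for $1\le k\le n$, that
$$p_{k-1}(t-y_k)\pm q_{k-1}(t+y_k)=e^{\pm(-1)^k\sigma}\big(p_k(t-y_k)\pm q_k(t+y_k)\big).$$
Equivalently,
\begin{equation}\label{transfer}
\begin{aligned}
p_{k-1}(t)&=\cosh\sigma\,\big[p_k(t)+(-1)^kd\,q_k(t+2y_k)\big],\\
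q_{k-1}(t)&=\cosh\sigma\,\big[q_k(t)+(-1)^kd\,p_k(t-2y_k)\big].
\end{aligned}
\end{equation}

Take $q_n=0$ and expand $p_0$ by means of \eqref{transfer}. At each interface a term either keeps its letter, $p$ or $q$, or changes it. A change contributes a factor $(-1)^kd$ and a shift. Only an even number of changes can lead from $p_0$ to $p_n$, so
\begin{equation}\label{mu}
p_0=(\cosh\sigma)^n\,\mu_n*p_n,\qquad \mu_n=\sum_J\eps_J\,d^{|J|}\,\delta_{\tau_J}.
\end{equation}
Here and below, $J=\{j_1<\dots<j_{2l}\}$ runs over the subsets of $\{1,\dots,n\}$ of even cardinality, and
$$\eps_J=\prod_{j\in J}(-1)^j,\qquad \tau_J=2(y_{j_2}-y_{j_1})+\dots+2(y_{j_{2l}}-y_{j_{2l-1}}).$$
The empty set contributes $\delta_0$, and all the other $\tau_J$ are positive. Therefore
$$\lambda_n=\sum_{j\geq0}(\delta_0-\mu_n)^{*j}$$
is a locally finite sum of point masses on $[0,\infty)$, and $\mu_n*\lambda_n=\delta_0$. Let $\|\lambda_n\|\in[1,\infty]$ be its total variation.

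\begin{lemma}\label{test}
For every $\theta>0$ and every $s\in(0,1)$,
$$\limsup_{n\to\infty}\frac1{\|\lambda_n\|}\leq|\cos s\theta|.$$
In particular, letting $s\uparrow\pi/(2\theta)$, we have $\|\lambda_n\|\to\infty$ whenever $\theta\geq\pi/2$.
\end{lemma}

\section{Proof of the main results}\label{main}

\begin{proof}[Proof of Theorem \ref{th.wave}]
Assume first that $a$ is smooth. The functions $|p|$ and $|q|$ are locally Lipschitz, and \eqref{system} gives, almost everywhere,
$$a^{-1/2}|p|_t+|p|_x\leq|\kappa||q|,\qquad a^{-1/2}|q|_t-|q|_x\leq|\kappa||p|.$$
Integrate over $0<t<T$ and discard the nonnegative terms at $t=T$. The result is \eqref{ineq}, with
$$P(x)=\int_0^T|p(t,x)|\,dt,\qquad Q(x)=\int_0^T|q(t,x)|\,dt,\qquad F=\tfrac12a^{-1/4}|v_0|.$$
By Lemma \ref{rotation},
$$\int_0^T|v(t,x)|\,dt\leq m^{-1/4}\big(P(x)+Q(x)\big)\leq\frac{\|v_0\|_{L^1}}{\sqrt m\,\cos\theta}.$$
Since $T$ is arbitrary and $v$ is even in $t$, this proves \eqref{est.wave}.

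For general $a$, let $a_\eps=\exp(\eta_\eps*\log a)$, where $\eta_\eps$ is a nonnegative mollifier. Then $m\leq a_\eps\leq M$, $\var(\log a_\eps)\leq4\theta$ and $a_\eps\to a$ almost everywhere. The corresponding solutions $v_\eps$ thus satisfy \eqref{est.wave}. By conservation of energy, $\partial_tv_\eps$ and $\partial_xv_\eps$ are bounded in $L^\infty(\rr;L^2(\rr))$. Together with $\|f\|_{L^\infty}^2\leq2\|f\|_{L^2}\|f'\|_{L^2}$, this makes the $v_\eps$ uniformly $\frac12$-H\"older in $(t,x)$. A subsequence therefore converges locally uniformly, and its first derivatives converge weakly in $L^2_{\rm loc}$. The limit is a finite energy solution with coefficient $a$. It is even in $t$ and equals $v_0$ at $t=0$, so it is $v$. Fatou's lemma gives \eqref{est.wave} at every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sharp}]
We use the medium \eqref{medium} with $\theta=\alpha/4$. For large $n$ it satisfies $m\leq a\leq M$. Let $f\in C_c^\infty(0,\infty)$ be nonnegative, with integral $1$. Put $p_n=\lambda_n*f$ and $q_n=0$, and define the remaining $p_k,q_k$ by \eqref{transfer}. These functions are smooth, and $p_0=(\cosh\sigma)^nf$ by \eqref{mu}. Descending induction in \eqref{transfer} shows that $p_k(t)=0$ for $t\leq0$ and $q_k(t)=0$ for $t\leq2y_{k+1}$. Consequently the solution \eqref{ansatz} has compact support in $x$ for bounded $t$, and
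$$V(t,x)=m^{-1/4}(\cosh\sigma)^nf(t-y)\qquad\text{for }t\leq0.$$
Hence $v(t,x)=V(t,x)+V(-t,x)$ is the finite energy solution of \eqref{wave} with
$$v_0(x)=2m^{-1/4}(\cosh\sigma)^nf(-x/\sqrt m).$$
At a point $x$ of the last layer, $v=m^{-1/4}\big(p_n(t-y)+p_n(-t-y)\big)$. The two terms have disjoint supports in $t$, so
\begin{equation}\label{ratio}
\frac{1}{\|v_0\|_{L^1}}\int_\rr|v(t,x)|\,dt=\frac{\|\lambda_n*f\|_{L^1}}{\sqrt m\,(\cosh\sigma)^n}.
\end{equation}
Each bounded interval contains only finitely many atoms of $\lambda_n$. Thus $\|\lambda_n*f\|_{L^1}\to\|\lambda_n\|$ when the support of $f$ shrinks to $0$. As $n\to\infty$ we have $(\cosh\sigma)^n\to1$, while $\|\lambda_n\|\to\infty$ by Lemma \ref{test}. Choosing first $n$ and then $f$, we can make \eqref{ratio} larger than $N$.
\end{proof}

\begin{remark}
For $0<\theta<\pi/2$ and $m<M$, the same proof, with $s\uparrow1$ in Lemma \ref{test}, shows that the constant in \eqref{est.wave} cannot be taken smaller than $1/(\sqrt m\cos\theta)$. In \cite{BIZ} the constants are written $C(\var(a),m,M)$, but the proof there also makes them depend on $\tan\theta$. For \eqref{est.wave} such a dependence is unavoidable: multiplying the coefficients \eqref{medium} by suitable constants, one can keep $\var(a)$ and the bounds \eqref{cond} fixed while $\theta\uparrow\pi/2$.
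\end{remark}

\begin{proof}[Proof of Theorem \ref{th.sch}]
Let $v$ solve \eqref{wave} with $v_0=u_0$. For $\re z>0$, the formula for the Fourier transform of a Gaussian and the spectral theorem give
$$e^{-zA}u_0=\frac1{\sqrt{4\pi z}}\int_\rr e^{-r^2/(4z)}\,v(r,\cdot)\,dr.$$
The exponential in the integral has modulus at most $1$, so \eqref{est.wave} yields
$$\|e^{-zA}u_0\|_{L^\infty}\leq\frac{\|u_0\|_{L^1}}{\sqrt{\pi m|z|}\,\cos\theta}.$$
Let $z\to it$. Then $e^{-zA}u_0\to u(t)$ in $L^2(\rr)$, hence almost everywhere along a subsequence, and \eqref{est.sch} follows.
\end{proof}

\section{Proof of the two lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{rotation}]
Let $\phi(x)=\int_{-\infty}^x|\kappa|$ and $\psi(x)=\int_x^\infty|\kappa|$. These angles are nonnegative and their sum is $\theta<\pi/2$, so their sines and cosines are nonnegative. By \eqref{ineq},
\begin{align*}
(P\cos\phi-Q\sin\phi)'&=(P'-|\kappa|Q)\cos\phi+(-Q'-|\kappa|P)\sin\phi\leq\sqrt2\,F,\\
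(P\sin\psi-Q\cos\psi)'&=(P'-|\kappa|Q)\sin\psi+(-Q'-|\kappa|P)\cos\psi\leq\sqrt2\,F.
\end{align*}
Integrating the first line over $(-\infty,x)$ and the second over $(x,\infty)$, we find that at the point $x$
$$P\cos\phi-Q\sin\phi\leq\sqrt2\int_{-\infty}^xF,\qquad Q\cos\psi-P\sin\psi\leq\sqrt2\int_x^\infty F.$$
Multiply these by $\cos\psi+\sin\psi$ and $\cos\phi+\sin\phi$ respectively, and add. Both multipliers lie in $[1,\sqrt2]$, so the right side is at most $2\|F\|_{L^1}$. The left side equals
$$(P+Q)(\cos\phi\cos\psi-\sin\phi\sin\psi)=(P+Q)\cos\theta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{test}]
The atoms of $\mu_n$ and $\lambda_n$ lie in the group $G$ of numbers $\tau=2\sum_j\nu_jy_j$ with $\nu\in\mathbb Z^n$. By rational independence, $\tau$ determines $\nu$. Write $|\nu|=\sum_j|\nu_j|$, and define on $G$
$$h(\tau)=\prod_{j=1}^n\big((-1)^j\,is\big)^{|\nu_j|},\qquad H(\tau)=\sum_J\eps_J\,d^{|J|}\,h(\tau+\tau_J).$$
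Note that $|h(\tau)|=s^{|\nu|}\leq1$. If $\|\lambda_n\|$ is finite, integrating $h$ against $\mu_n*\lambda_n=\delta_0$ gives $1=\int H\,d\lambda_n$. Whether it is finite or not, we therefore have
\begin{equation}\label{dual}
1/\|\lambda_n\|\leq\sup_G|H|.
\end{equation}

Adding $\tau_J$ to $\tau$ changes $\nu_j$ by $\pm1$ for $j\in J$ and leaves the other coordinates alone. It follows that the difference
$$\eps_J\,h(\tau+\tau_J)-(is)^{|J|}h(\tau)$$
vanishes if $\nu_j=0$ for all $j\in J$, and that its modulus is always at most $2s^{|\nu|-|J|}$. Multiply by $d^{|J|}$ and sum over $J$. Since $\sum_J(isd)^{|J|}=\re(1+isd)^n$, and at most $|\nu|$ coordinates of $\nu$ are nonzero, we get
\begin{align*}
\big|H(\tau)-h(\tau)\re(1+isd)^n\big|
&\leq2s^{|\nu|}\sum_{j:\,\nu_j\neq0}\ \sum_{J\ni j}(d/s)^{|J|}\\
&\leq2|\nu|s^{|\nu|-1}\,d\,(1+d/s)^{n-1}\leq\frac{2d\,e^{\theta/s}}{1-s}.
\end{align*}
The last step uses $ks^{k-1}\leq\sum_{j<k}s^j\leq1/(1-s)$ and $nd\leq\theta$. By \eqref{dual},
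$$\frac1{\|\lambda_n\|}\leq\big|\re(1+isd)^n\big|+\frac{2d\,e^{\theta/s}}{1-s}.$$
As $n\to\infty$ we have $d\to0$ and $nd\to\theta$, so the right side tends to $|\cos s\theta|$.
\end{proof}

\end{document}
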